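\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\gg{{\mathfrak g}}
\def\gl{{\mathfrak{gl}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\pagestyle{plain}

\title{The boundary chiral algebra of $U(N)$ SQCD with $N$ flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
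Costello, Dimofte and Gaiotto attach a vertex algebra to a three-dimensional $\cN=2$ gauge theory with Neumann boundary conditions, by taking derived invariants of an arc group. Aharony duality predicts that for $U(N)$ with $N$ flavors this algebra has no higher cohomology, and is freely generated by a matrix $M$ of central fields and two fermions whose operator product is $\det M$. They proved this for $N=1$. We prove it for all $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\gg$, and let $V$ be a representation of $G$. The ring $\cO(J_\infty V)$ of functions on the arc space of $V$ is a commutative vertex algebra on which $G[[t]]$ acts. If $\cE$ is a system of free fermions with an action of $G$, one can form the relative Lie algebra cohomology
\begin{equation}\label{intro}
H^*(\gg[t],\gg;\cO(J_\infty V)\otimes\cE).
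\end{equation}
In \cite{CDG}, Costello, Dimofte and Gaiotto identified (\ref{intro}) with the algebra of boundary local operators of a holomorphically twisted three-dimensional $\cN=2$ gauge theory with Neumann boundary conditions. Dual theories with dual boundary conditions should have isomorphic boundary algebras, so each duality makes a prediction about (\ref{intro}).

A basic nonabelian example is SQCD with gauge group $U(N)$ and $N$ flavors. It is expected to be dual to a theory with no gauge fields, whose fields are an $N\times N$ matrix $M$ and two scalars $Y,Z$, and whose superpotential is $YZ\det M$ \cite{AHISS}\cite{A}. A dual pair of boundary conditions was proposed by Dimofte, Gaiotto and Paquette \cite{DGP}. On the gauge theory side, $G=GL_N$, the space $V$ consists of pairs $(A,B)$ of $N\times N$ matrices, and $\cE$ is a single $bc$ system on which $G$ acts through the determinant. The prediction is that (\ref{intro}) is concentrated in degree zero, and is freely generated by
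$$M=AB,\qquad \psi^+=(\det A)\,b,\qquad \psi^-=(\det B)\,c,$$
which satisfy $\psi^+(z)\psi^-(w)\sim \det M(w)\,(z-w)^{-1}$. The case $N=1$, which is the duality between SQED and the $XYZ$ model, is proved in \cite{CDG}, where the general case is left as a conjecture. Our main result, Theorem \ref{main}, is that the conjecture holds for all $N$. As a consequence, we also determine (\ref{intro}) whenever there are at most $N$ vectors and at most $N$ covectors.

Several related results are known. The equality of Euler characteristics is an identity of half-indices \cite{DGP}, closely related to the $q$-beta integrals of Gustafson \cite{G}; see also \cite{OS}. The underived invariants of $SL_N[[t]]$ in $\cO(J_\infty V)$ were determined by Linshaw, Schwarz and Song \cite{LSS}. When $V$ is the adjoint representation and there are no fermions, (\ref{intro}) was computed by Fishel, Grojnowski and Teleman \cite{FGT}, and in that case there is higher cohomology. The Weyl module filtrations of Feigin, Khoroshkin and Makedonskyi \cite{FKM} suggest another approach to the vanishing part of our theorem. Our proof does not use these results, nor the case $N=1$.

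The conjecture is easy to check after inverting $\det M$, since the action then becomes free. Jet invariants can often be found by inverting an ordinary invariant and then removing the denominators; this method appears in the appendix of \cite{L}, where it is attributed to Song, and in \cite{LSS}. The difficulty here is that deleting a subset of finite codimension changes the cohomology in high degrees. We therefore use all the arcs along which $\det M(t)$ is not identically zero, whose complement has infinite codimension. That such arcs are governed by finite-dimensional geometry is a principle going back to Grinberg and Kazhdan \cite{GK} and Drinfeld \cite{D}. When $\det M(t)$ has order $k$, the factorizations $M=AB$, taken up to gauge transformations, are the zeros of a vector field on the Grassmannians of $\C^k$. An argument of Carrell and Lieberman \cite{CL} shows that they contribute the cohomology rings of these Grassmannians, of total dimension $2^k$. On the other side of the duality, the modes of $\psi^\pm$ generate $2^k$ copies of the fermionic Fock space. The two sides are matched by Giambelli's formula.

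We do not treat Aharony duality with more than $N$ flavors. There the dual theory has gauge fields and a superpotential involving monopole operators, and one would first need a construction of its boundary algebra. We also do not treat Dirichlet boundary conditions for the gauge fields.

\section{Vertex algebras}

We work over $\C$, and refer to \cite{K} for the basic theory. The field of an element $a$ of a vertex superalgebra is written $a(z)=\sum_{r\in\mathbb Z}a(r)z^{-r-1}$, and the vacuum is denoted by $1$. A vertex algebra is {\it freely generated} by $a_1,\dots,a_n$ if the ordered monomials in the modes $a_i(r)$ with $r<0$, in which no odd mode is repeated, give a basis when applied to $1$. We need two examples.

Let $V$ be a vector space with coordinates $x_1,\dots,x_n$. An arc in $V$ is given by series $x_i(t)=\sum_{r\geq0}x_i^{(r)}t^r$, so that $\cO(J_\infty V)=\C[x_i^{(r)}]$. This is a commutative vertex algebra, in which the field of $f\in\cO(V)$ is multiplication by $f(x_1(z),\dots,x_n(z))$.

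The $bc$ system $\cE$ is freely generated by odd elements $b,c$, whose modes satisfy
\begin{equation}\label{clifford}
\{b(r),c(s)\}=\delta_{r+s,-1},\qquad \{b(r),b(s)\}=\{c(r),c(s)\}=0.
\end{equation}
As a module over the Clifford algebra (\ref{clifford}), $\cE$ is irreducible, and it is universal among modules with a vector killed by $b(r)$ and $c(r)$ for all $r\geq0$. Let $D$ be a commutative $\C$-algebra. For $f=\sum f_rt^r\in D((t))$, put
$$b[f]=\sum_r f_r\,b(r),\qquad c[f]=\sum_r f_r\,c(r).$$
These sums are finite on each vector of $D\otimes\cE$, and $\{b[f],c[g]\}=\Res_t fg$. For each unit $u\in D[[t]]^\times$, there is a unique $D$-linear automorphism $\rho(u)$ of $D\otimes\cE$ such that
\begin{equation}\label{rho}
\rho(u)1=1,\qquad \rho(u)\,b[f]=b[uf]\,\rho(u),\qquad \rho(u)\,c[f]=c[u^{-1}f]\,\rho(u).
\end{equation}
This makes $\cE$ a rational representation of the group scheme $GL_1[[t]]$. Its Lie algebra acts by the nonnegative modes of the current $:bc:$.

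\section{Recollections on boundary chiral algebras}

We now describe the two algebras of \cite{CDG} that are to be compared. From now on $G=GL_N$, $\gg=\gl_N$, and $K=G[[t]]$. For a rational $K$-module $U$, the relative Chevalley--Eilenberg complex has terms
$$C^j(U)=\Big({\bigwedge}^j(t\gg[t])^\vee\otimes U\Big)^G,$$
where $(t\gg[t])^\vee$ is the graded dual. We write $H^*(K,U)$ for its cohomology $H^*(\gg[t],\gg;U)$. The functor $C^*$ is exact because $G$ is reductive, and $H^0(K,U)=U^K$.

Let $\Mat$ be the space of $N\times N$ matrices, and let $G$ act on $V=\Mat\times\Mat$ by
$$g\cdot(A,B)=(Ag^{-1},gB).$$
Put $R=\cO(J_\infty V)$ and $S=\cO(J_\infty\Mat)$. We denote the universal arcs by $A(t),B(t)$ and by $M(t)$, respectively. The formula $M(t)=A(t)B(t)$ defines a homomorphism $S\to R^K$. Finally, let $g\in K$ act on $\cE$ by $\rho(\det g)^{-1}$.

\begin{defn}
The boundary complex of $U(N)$ SQCD with $N$ flavors is $\cC_N=C^*(R\otimes\cE)$.
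\end{defn}

This is a differential graded vertex algebra, in which the elements of $(t\gg[t])^\vee$ are the derivatives of the ghost field. It is also a complex of $S$-modules. Its cohomology in degree zero is the vertex subalgebra $(R\otimes\cE)^K$ of $R\otimes\cE$.

In the dual theory, $M$ has Neumann boundary conditions, while $Y$ and $Z$ have Dirichlet boundary conditions. The boundary algebra $\cW_N$ has zero differential. It is freely generated by even central elements $M_{ij}$, for $1\leq i,j\leq N$, and odd elements $\psi^+,\psi^-$, with
\begin{equation}\label{ope}
\psi^+(z)\psi^-(w)\sim \det M(w)\,(z-w)^{-1},\qquad \psi^\pm(z)\psi^\pm(w)\sim0.
\end{equation}
Thus $\cW_N$ is a free $S$-module with basis
\begin{equation}\label{monomials}
\begin{gathered}
\psi^+(r_1)\cdots\psi^+(r_m)\,\psi^-(s_1)\cdots\psi^-(s_n)\,1,\\
r_1<\dots<r_m<0,\qquad s_1<\dots<s_n<0,
\end{gathered}
\end{equation}
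and $\{\psi^+(r),\psi^-(s)\}=\Res_t t^{r+s}\det M(t)$.

The elements $(\det A)\,b$ and $(\det B)\,c$ of $R\otimes\cE$ have modes
\begin{equation}\label{modes}
b[t^r\det A(t)],\qquad c[t^r\det B(t)].
\end{equation}
By (\ref{rho}), these operators commute with $K$. They kill $1$ for $r\geq0$, and they have the same anticommutators as the $\psi^\pm(r)$. Hence there is an $S$-linear homomorphism of vertex algebras
\begin{equation}\label{phi}
\begin{gathered}
\phi:\cW_N\to(R\otimes\cE)^K\subset\cC_N,\\
M\mapsto AB,\qquad \psi^+\mapsto(\det A)\,b,\qquad \psi^-\mapsto(\det B)\,c.
\end{gathered}
\end{equation}
The conjecture asserts that $\phi$ is a quasi-isomorphism.

\section{The order of the determinant}

Write $\det M(t)=\sum_{r\geq0}d_rt^r$, with $d_r\in S$. For $k\geq0$, let
$$I_k=(d_0,\dots,d_{k-1}),\qquad S_k=(S/I_k)[d_k^{-1}],\qquad R_k=S_k\otimes_SR.$$
The scheme $\Spec S_k$ consists of the arcs whose determinant has order exactly $k$. Over $S_k$ we have
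\begin{equation}\label{defw}
\det M(t)=t^kw,\qquad w\in S_k[[t]]^\times.
\end{equation}
The two lemmas in this section reduce the conjecture to a statement over each ring $S_k$.

\begin{lemma}\label{regular}
For every $k$, the sequence $d_0,\dots,d_k$ is regular in $S$, and its image is regular in $R$.
\end{lemma}

\begin{proof}
In both cases the $d_r$ are homogeneous polynomials on the finite-dimensional space of jets of order $k$. It suffices to show that each irreducible component $X$ of their zero set has codimension at least $k+1$.

Let $L$ be the linear subspace on which all the matrices are diagonal. On $L$, the determinant is a product $x_1(t)\cdots x_n(t)$ of independent series, where $n=N$ or $2N$. This product vanishes modulo $t^{k+1}$ exactly on the union of the linear subspaces
$$\{\,t^{a_i}\text{ divides }x_i(t)\text{ for all }i\,\},\qquad a_1+\dots+a_n=k+1,$$
each of which has codimension $k+1$ in $L$. Since $X$ is a cone, it meets $L$. Hence the codimension of $X$ is at least the codimension of $X\cap L$ in $L$, which is at least $k+1$.
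\end{proof}

\begin{lemma}\label{acyclic}
Let $\cD$ be a cochain complex of $S$-modules which is bounded below. Suppose that for every $k\geq0$,
\begin{enumerate}
\item $d_k$ acts injectively on each term of $\cD/I_k\cD$, and
\item $S_k\otimes_S\cD$ is acyclic.
\end{enumerate}
Then $\cD$ is acyclic.
\end{lemma}

\begin{proof}
Put $\cD_k=\cD/I_k\cD$, so that $\cD_0=\cD$. By (1), there are short exact sequences of complexes
$$0\to\cD_k\xrightarrow{\ d_k\ }\cD_k\to\cD_{k+1}\to0.$$
By (2), every element of $H^i(\cD_k)$ is killed by a power of $d_k$. So if $H^i(\cD_k)\neq0$, then $d_k$ has a nonzero kernel on it, and the long exact sequence shows that $H^{i-1}(\cD_{k+1})\neq0$. Therefore $H^i(\cD)\neq0$ would imply $H^{i-k}(\cD_k)\neq0$ for all $k$. This is impossible, since $\cD$ is bounded below.
\end{proof}

\section{The derived invariants of $R_k$}

For $0\leq a\leq k$, let $\Pi_{k,a}$ be the algebra generated by the coefficients of monic polynomials $P(t)$ and $Q(t)$, of degrees $a$ and $k-a$, subject to the relation
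$$PQ=t^k.$$
This is the standard presentation of the cohomology ring of the Grassmannian of $a$-planes in $\C^k$, with $P$ and $Q$ the Chern polynomials of the tautological subbundle and quotient bundle. In particular, $\Pi_{k,a}$ is a finite-dimensional local ring. Put $\Pi_k=\prod_{a=0}^k\Pi_{k,a}$, and regard $P$ and $Q$ as elements of $\Pi_k[t]$. The following theorem is proved in the Appendix.

\begin{thm}\label{jet}
For each $k\geq0$, there is a ring homomorphism $\Pi_k\to R_k^K$ with the following properties.
\begin{enumerate}
\item $\det A(t)=Pu$ for some $u\in R_k[[t]]^\times$.
\item The induced map $S_k\otimes\Pi_k\to R_k^K$ is an isomorphism.
\end{enumerate}
Moreover, $H^i(K,R_k)=0$ for $i>0$.
\end{thm}

Using the unit $u$, we can decouple the fermions from the gauge group.

\begin{lemma}\label{stratum}
The complex $S_k\otimes_S\cC_N$ has cohomology only in degree zero, and there is an isomorphism of $S_k$-modules
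$$H^0(S_k\otimes_S\cC_N)\cong S_k\otimes\Pi_k\otimes\cE.$$
It preserves the vector $1$, and takes the operators (\ref{modes}) to $b[t^rP]$ and $c[t^rQw]$, respectively.
\end{lemma}

\begin{proof}
The decomposition of $\bigwedge^j(t\gg[t])^\vee\otimes R\otimes\cE$ into $G$-isotypic components is $S$-linear, so $S_k\otimes_S\cC_N=C^*(R_k\otimes\cE)$.

Since $P$ divides $t^k$, it is a nonzerodivisor in $R_k[[t]]$. Its coefficients are $K$-invariant, so $u$ transforms in the same way as $\det A$. That is, $u(g\cdot x)=(\det g)^{-1}u(x)$ for points $x$ of $\Spec R_k$. It follows that $\rho(u)^{-1}$ is an isomorphism of $K$-modules from $R_k\otimes\cE$ to the same space with $K$ acting only on the factor $R_k$. Theorem \ref{jet} now gives the cohomology.

By (\ref{rho}), $\rho(u)^{-1}$ fixes $1$, and takes the operators (\ref{modes}) to $b[t^ru^{-1}\det A]$ and $c[t^ru\det B]$. We have $u^{-1}\det A=P$. Also $Pu\det B=t^kw=PQw$ by (\ref{defw}), so that $u\det B=Qw$.
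\end{proof}

\section{The structure of $\Pi_k\otimes\cE$}

In this section we show that the operators in Lemma \ref{stratum} act freely on the vacuum and generate the whole space.

\begin{lemma}\label{fock}
Let $D$ be a commutative $\C$-algebra, and let $w\in D[[t]]^\times$. Define operators on $D\otimes\Pi_k\otimes\cE$ by
$$\psi^+(r)=b[t^rP],\qquad \psi^-(r)=c[t^rQw].$$
Then the vectors (\ref{monomials}) form a $D$-basis of $D\otimes\Pi_k\otimes\cE$.
\end{lemma}

\begin{proof}
We first transfer the dependence on $\Pi_k$ from the operators to the vacuum. Fix $a$. The polynomial $P$ is invertible in $\Pi_{k,a}[t,t^{-1}]$, with inverse $t^{-k}Q$. Put
$$v_a=b[P^{-1}]\,b[tP^{-1}]\cdots b[t^{a-1}P^{-1}]\,1\ \in\ \Pi_{k,a}\otimes\cE.$$
The operators $b[t^rP^{-1}]$ and $c[t^rP]$ satisfy the relations (\ref{clifford}), and we claim that they kill $v_a$ when $r\geq0$. Dividing $t^r$ by $P$, we see that $t^rP^{-1}$ is the sum of a polynomial and a linear combination of $P^{-1},\dots,t^{a-1}P^{-1}$. This proves the claim for $b[t^rP^{-1}]$. The operator $c[t^rP]$ kills $1$, and it anticommutes with $b[t^iP^{-1}]$ for $i\geq0$ because $\Res_t t^{r+i}=0$. So it kills $v_a$ as well.

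By the universal property of $\cE$, there is a $\Pi_{k,a}$-linear endomorphism $\tau_a$ of $\Pi_{k,a}\otimes\cE$ such that
$$\tau_a(1)=v_a,\qquad \tau_a\,b[f]=b[P^{-1}f]\,\tau_a,\qquad \tau_a\,c[f]=c[Pf]\,\tau_a.$$
Modulo the maximal ideal of $\Pi_{k,a}$, we have $P=t^a$ and $v_a=b(-a)\cdots b(-1)1$. The reduction of $\tau_a$ is therefore a nonzero map between irreducible Clifford modules, and is bijective. Since the maximal ideal is nilpotent and $\Pi_{k,a}\otimes\cE$ is free, $\tau_a$ is bijective. Together the $\tau_a$ define a $D$-linear automorphism $\tau$ of $D\otimes\Pi_k\otimes\cE$, which satisfies
$$\tau(1)=v:=\sum_{a=0}^kv_a,\qquad \tau\,\psi^+(r)=b(r)\,\tau,\qquad \tau\,\psi^-(r)=c[t^{r+k}w]\,\tau.$$

Next we describe $v$. Let $\cF\subset\cE$ be the space of dimension $2^k$ obtained by applying monomials in $b(-k),\dots,b(-1)$ to $1$. For $0\leq i<a$, the Laurent polynomial $t^iP^{-1}=t^{i-k}Q$ involves only the powers $t^{-k},\dots,t^{-1}$. Hence $v\in\Pi_k\otimes\cF$, and the coordinates of $v_a$ in the monomials of length $a$ are the maximal minors of the $a\times k$ matrix whose rows are the coefficients of $Q,tQ,\dots,t^{a-1}Q$. Write $Q=\sum_i\sigma_it^{k-a-i}$, with $\sigma_i=0$ unless $0\leq i\leq k-a$. These minors are
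$$\det(\sigma_{\lambda_i+j-i})_{1\leq i,j\leq a},\qquad k-a\geq\lambda_1\geq\dots\geq\lambda_a\geq0.$$
By Giambelli's formula \cite{F}, they are the Schubert classes, which form a basis of $\Pi_{k,a}$. So the coordinates of $v$ in a basis of $\cF$ form a basis of $\Pi_k$. Equivalently, the map
\begin{equation}\label{end}
\End(\cF)\to\Pi_k\otimes\cF,\qquad x\mapsto(1\otimes x)v,
\end{equation}
is bijective.

It remains to show that the monomials in the operators $b(r)$ and $c[t^sw]$, for $r<0$ and $s<k$, with the factors $c[t^sw]$ on the right, give a basis when applied to $v$. The modes $c(s)$ anticommute with each other, and they kill $v$ for $s\geq k$. So in these monomials we may replace $c[t^sw]$ by
$$w_0c(s)+w_1c(s+1)+\dots+w_{k-1-s}c(k-1),$$
where $w=\sum w_it^i$. Since $w_0$ is a unit, this is an invertible change of generators in the exterior algebra over $D$ on $\{c(s)\mid s<k\}$. We may therefore assume that $w=1$ and $D=\C$.

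Divide the modes in question into the two sets
$$\{b(r),c(s)\mid r<-k,\ s<0\},\qquad \{b(r),c(s)\mid -k\leq r<0\leq s<k\}.$$
Each mode in the first set anticommutes with every mode in either set. If $\Lambda$ is the exterior algebra on the first set, then $\cE=\Lambda\otimes\cF$. The second set generates a Clifford algebra which is identified with $\End(\cF)$ by its action on $\cF$. So, up to sign, our monomials form a basis of $\Lambda\otimes\End(\cF)$, and the lemma follows from the bijectivity of (\ref{end}).
\end{proof}

\section{The structure of $H^*(\cC_N)$}

We can now prove our main result.

\begin{thm}\label{main}
For every $N\geq1$, we have $H^i(\cC_N)=0$ for $i>0$, and
$$\phi:\cW_N\to H^0(\cC_N)$$
is an isomorphism of vertex algebras. Thus the boundary chiral algebra of $U(N)$ SQCD with $N$ flavors is freely generated by the entries of $AB$, together with $(\det A)\,b$ and $(\det B)\,c$, and its operator products are given by (\ref{ope}).
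\end{thm}

\begin{proof}
Let $\cD$ be the complex of $S$-modules
$$0\to\cW_N\xrightarrow{\ \phi\ }\cC_N^0\to\cC_N^1\to\cdots.$$
We verify the hypotheses of Lemma \ref{acyclic}. The $S$-module $\cW_N$ is free, and each $\cC_N^j$ is an $S$-linear direct summand of a free $R$-module. So hypothesis (1) follows from Lemma \ref{regular}.

By Lemma \ref{stratum}, the cohomology of $S_k\otimes_S\cC_N$ is $S_k\otimes\Pi_k\otimes\cE$, placed in degree zero. The same lemma shows that $S_k\otimes\phi$ sends the basis (\ref{monomials}) of $S_k\otimes_S\cW_N$ to the vectors of Lemma \ref{fock}, where $D=S_k$ and $w$ is given by (\ref{defw}). These vectors form a basis, so $S_k\otimes_S\cD$ is acyclic, which is hypothesis (2). It follows that $\cD$ is acyclic.
\end{proof}

For $0\leq m,n\leq N$, let $\cC_{N;m,n}$ be defined in the same way as $\cC_N$, with $A$ of size $m\times N$ and $B$ of size $N\times n$.

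\begin{cor}
The cohomology of $\cC_{N;m,n}$ is concentrated in degree zero. It is freely generated by the $mn$ entries of $AB$, together with $(\det A)\,b$ if $m=N$, and $(\det B)\,c$ if $n=N$.
\end{cor}

\begin{proof}
Grade $\cC_N$ by the total degree in the jets of the last $N-m$ rows of $A$ and the last $N-n$ columns of $B$. The differential preserves this grading, and the part of degree zero is $\cC_{N;m,n}$. The generators in Theorem \ref{main} are homogeneous of nonnegative degree, and those of degree zero are the ones listed.
\end{proof}

\begin{remark}
Taking graded Euler characteristics in Theorem \ref{main} recovers the equality of half-indices. With $(x)_\infty=\prod_{r\geq0}(1-xq^r)$ and $\sigma=s_1\cdots s_N$, it states that the constant term in $s_1,\dots,s_N$ of
$$\frac{(q)_\infty^N}{N!}\cdot\frac{(q^{1/2}\zeta\sigma)_\infty\,(q^{1/2}\zeta^{-1}\sigma^{-1})_\infty\,\prod_{i\neq j}(s_i/s_j)_\infty}{\prod_{i,j}(x_i/s_j)_\infty\,(y_is_j)_\infty}$$
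is equal to
$$\frac{(q^{1/2}\zeta\,x_1\cdots x_N)_\infty\,(q^{1/2}\zeta^{-1}y_1\cdots y_N)_\infty}{\prod_{i,j}(x_iy_j)_\infty}.$$
Here $x_i$ and $y_i$ record the degrees in the $i$th row of $A$ and the $i$th column of $B$, and $\zeta$ records the fermion number. The variable $q$ records the weight, where $A,B$ have weight zero and $b,c$ have weight $\frac12$.
\end{remark}

As an example, take $N=2$, and consider the component of weight one which is quadratic in each of $A$ and $B$. There $\cC_2^0$ has dimension $42$, $\cC_2^1$ has dimension $25$, and the other terms vanish. Theorem \ref{main} says that the differential is surjective. Its kernel has a basis consisting of the sixteen products $M_{ij}\partial M_{kl}$ and the element
$$:\psi^+\psi^-:\ =(\det M):bc:+\,\partial(\det A)\det B.$$

\section{Appendix}

Here we prove Theorem \ref{jet}. We will identify $H^*(K,R_k)$ with the cohomology of the structure sheaf of a projective scheme over $S_k$, and reduce its computation to a finite-dimensional one.

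We begin with some standard facts about lattices (compare \cite{BL}). We include proofs because our base rings are not noetherian and need not be reduced. Let $D$ be a commutative $\C$-algebra. Call a $D[[t]]$-module $T$ {\it small} if it is finitely generated and projective over $D$, and is killed by a power of $t$. Let $\chi_T\in D[t]$ denote the characteristic polynomial of the action of $t$ on $T$.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item Let $A$ be an $N\times N$ matrix over $D[[t]]$ whose determinant divides a power of $t$. Then $A$ is injective, $T=\coker A$ is small, and $\det A\in\chi_T\,D[[t]]^\times$. The formation of $T$ commutes with base change in $D$.
\item Let $T$ be a small quotient of $D[[t]]^N$. Then, Zariski locally on $\Spec D$, it is the cokernel of a matrix $A$ as in (1). After any base change $D\to D'$, the $N\times N$ matrices with the same image as $A$ are exactly the matrices $Ag$ with $g\in K(D')$, and $g$ is unique.
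\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is small and $X$ denotes the action of $t$ on it, there is a resolution
\begin{equation}\label{resolution}
0\to T\otimes_DD[[t]]\xrightarrow{\ t-X\ }T\otimes_DD[[t]]\to T\to0
\end{equation}
by finitely generated projective $D[[t]]$-modules. It remains exact after tensoring with $D'[[t]]$, for any $D$-algebra $D'$.

In (1), the matrix $A$ is invertible over $D((t))$, so it is injective. Some power $t^m$ kills $T$, so $T$ is the cokernel of $A$ modulo $t^m$. Hence $T$ is finitely generated over $D$ and commutes with base change. In the exact sequence
$$0\to T\to D((t))^N/A\,D[[t]]^N\to D((t))^N/D[[t]]^N\to0,$$
the last term is free over $D$, and the middle term is isomorphic to the last by means of $A$. So $T$ is projective over $D$. Computing the Fitting ideal of $T$ from $A$ and from (\ref{resolution}), we find that $\det A$ and $\chi_T$ generate the same ideal of $D[[t]]$. Since $\det A$ is a nonzerodivisor, they differ by a unit.

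In (2), let $L$ be the kernel of $D[[t]]^N\to T$. By (\ref{resolution}) and Schanuel's lemma, $L$ is finitely generated and projective of rank $N$ over $D[[t]]$, and its formation commutes with base change. After localizing $D$ we may assume that $L/tL$ is free. Since $t$ lies in the Jacobson radical of $D[[t]]$, a basis of $L/tL$ lifts to a basis of $L$, which we take for the columns of $A$. As $L$ contains $t^mD[[t]]^N$ for some $m$, the determinant of $A$ divides a power of $t$. The last assertion holds because any $N$ generators of a free module of rank $N$ form a basis.
\end{proof}

Let $\Sigma_k=\Spec S_k$ and $T=\coker M(t)$. By Lemma \ref{lattice} and (\ref{defw}), $T$ is small and $\chi_T\in t^kS_k[[t]]^\times$. Locally on $\Sigma_k$, the polynomial $\chi_T$ is monic with nilpotent lower coefficients. It follows that $T$ has rank $k$ and $\chi_T=t^k$.

Let $Y_k$ be the scheme over $\Sigma_k$ which classifies locally free quotients $T\to T'$, of any rank, whose kernel $T''$ is stable under $t$. It is a closed subscheme of the disjoint union of the Grassmann bundles of $T$, so it is quasi-compact and separated. Since $\chi_{T'}\chi_{T''}=t^k$, there is a homomorphism
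\begin{equation}\label{pimap}
\Pi_k\to H^0(Y_k,\cO),\qquad P\mapsto\chi_{T'},\qquad Q\mapsto\chi_{T''}.
\end{equation}

\begin{lemma}\label{torsor}
The map $(A,B)\mapsto(AB,\coker A)$ makes $\Spec R_k$ a Zariski locally trivial principal $K$-bundle over $Y_k$, and $H^*(K,R_k)\cong H^*(Y_k,\cO)$.
\end{lemma}

\begin{proof}
On $\Spec R_k$ the determinant of $A$ divides $t^k$, so the map is well defined by Lemma \ref{lattice}(1). Let $(M,T')$ be a $D$-point of $Y_k$, and let $L$ be the kernel of $D[[t]]^N\to T'$. A point above it is given by a matrix $A$ with image $L$. Indeed, the image of $M$ lies in $L$, so there is then a unique $B$ with $AB=M$. The first assertion follows from Lemma \ref{lattice}(2).

Choose a finite affine open cover of $Y_k$ over which the bundle is trivial. Its preimage is an affine open cover of the affine scheme $\Spec R_k$. The \v{C}ech complex of this cover is therefore a resolution of the $K$-module $R_k$, whose terms are finite sums of modules $\cO(U)\otimes\cO(K)$, with $U$ an intersection of members of the cover. Now $C^*(\cO(K))$ is the algebraic de Rham complex of $K/G$, which is an affine space with countably many coordinates. Its cohomology is $\C$, in degree zero. Hence $H^*(K,R_k)$ is computed by the $K$-invariants of the resolution, which form the \v{C}ech complex of $\cO_{Y_k}$.
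\end{proof}

We turn to the finite-dimensional model of $Y_k$. Let $\cN_k\subset\gl_k$ be the closed subscheme defined by $\det(t-X)=t^k$. Let $Gr$ be the Grassmannian of $a$-dimensional quotients of $\C^k$, with tautological sequence $0\to T''\to\cO^k\to T'\to0$. Let $\widetilde Z\subset\gl_k\times Gr$ be the zero scheme of the map $T''\to T'$ induced by $X$, and put $Z_{k,a}=\widetilde Z\times_{\gl_k}\cN_k$. The next lemma is a well-known property of the partial Grothendieck--Springer map. We prove it by the Koszul complex argument of \cite{CL}.

\begin{lemma}\label{springer}
We have $H^i(Z_{k,a},\cO)=0$ for $i>0$. The characteristic polynomials of $X$ on $T'$ and $T''$ induce an isomorphism
$$\cO(\cN_k)\otimes\Pi_{k,a}\cong H^0(Z_{k,a},\cO).$$
\end{lemma}

\begin{proof}
The scheme $\widetilde Z$ is the kernel of the surjection from the trivial bundle $\gl_k\times Gr$ to the tangent bundle of $Gr$. So its structure sheaf has a Koszul resolution with terms $\cO_{\gl_k}\boxtimes\Omega^j_{Gr}$. The resolution is graded if we give the entries of $X$ degree one and $\Omega^j_{Gr}$ degree $j$. We have $H^i(Gr,\Omega^j)=0$ for $i\neq j$, and
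$$\sum_j\dim H^j(Gr,\Omega^j)\,q^j=\binom{k}{a}_q.$$
Consequently $H^i(\widetilde Z,\cO)=0$ for $i>0$, and $H^0(\widetilde Z,\cO)$ is a graded free $\cO(\gl_k)$-module whose generators are counted by $\binom{k}{a}_q$.

Let $E$ be the algebra over $\cO(\gl_k)$ generated by the coefficients of monic polynomials $P,Q$ of degrees $a,k-a$, subject to $PQ=\det(t-X)$. It is obtained by base change from the inclusion of the symmetric polynomials in $k$ variables into the polynomials which are symmetric separately in the first $a$ and the last $k-a$ variables. So $E$ is also graded free, with generators counted by $\binom{k}{a}_q$. The characteristic polynomials on $T'$ and $T''$ give a graded homomorphism $E\to H^0(\widetilde Z,\cO)$. It is an isomorphism over the open set where $X$ has distinct eigenvalues, since both sides then describe the unramified covering whose points are the choices of $a$ eigenvalues. It is therefore injective, and it is bijective because the Hilbert series agree.

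Finally, let $e_1,\dots,e_k$ be the nonleading coefficients of $\det(t-X)$. They cut out a subset of codimension $k$ in $\gl_k$. The same is true in the smooth variety $\widetilde Z$, since in each fiber over $Gr$ they cut out the block triangular matrices with nilpotent diagonal blocks. Hence their Koszul complex on $\widetilde Z$ resolves the structure sheaf of $Z_{k,a}$, and $H^*(Z_{k,a},\cO)$ is the cohomology of their Koszul complex on $E$. As $E$ is free over $\cO(\gl_k)$, this cohomology is concentrated in degree zero, where it is $E/(e_1,\dots,e_k)=\cO(\cN_k)\otimes\Pi_{k,a}$.
\end{proof}

{\it Proof of Theorem \ref{jet}.} By Lemma \ref{torsor}, we may regard (\ref{pimap}) as a homomorphism $\Pi_k\to R_k^K$. Property (1) is then Lemma \ref{lattice}(1). It remains to show that $H^i(Y_k,\cO)=0$ for $i>0$, and that $S_k\otimes\Pi_k\to H^0(Y_k,\cO)$ is bijective.

Let $\Sigma_k'=\Spec S_k'$ be the bundle of bases of $T$ over $\Sigma_k$. It is faithfully flat over $\Sigma_k$. Let $U\subset\cN_k\times\mathrm{Hom}(\C^N,\C^k)$ be the open subscheme of pairs $(X,\nu)$ such that the image of $\nu$ generates $\C^k$ under $X$. The $D$-points of $U$ are the small quotients of $D[[t]]^N$ with characteristic polynomial $t^k$, equipped with a $D$-basis. Taking the cokernel of $M$ therefore defines a morphism $\Sigma_k'\to U$. By Lemma \ref{lattice}, any matrix whose cokernel is such a quotient has determinant $t^k$ times a unit, and $\Sigma_k'\to U$ is a Zariski locally trivial principal $K$-bundle. In particular, the composite $\Sigma_k'\to U\to\cN_k$ is flat.

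By the definitions of $Y_k$ and $Z_{k,a}$, we have
$$Y_k\times_{\Sigma_k}\Sigma_k'=\coprod_{a=0}^kZ_{k,a}\times_{\cN_k}\Sigma_k'.$$
Applying flat base change to both sides, and then Lemma \ref{springer}, we obtain
$$S_k'\otimes_{S_k}H^i(Y_k,\cO)\cong\bigoplus_{a=0}^kS_k'\otimes_{\cO(\cN_k)}H^i(Z_{k,a},\cO)\cong
\begin{cases}S_k'\otimes\Pi_k,&i=0,\\ 0,&i>0.\end{cases}$$
For $i=0$ this isomorphism is the one induced by (\ref{pimap}). Both assertions now follow from the faithful flatness of $S_k'$ over $S_k$. $\Box$

\begin{thebibliography}{AHISS}

\bibitem[A]{A} O. Aharony, IR duality in $d=3$ $N=2$ supersymmetric $USp(2N_c)$ and $U(N_c)$ gauge theories, Phys. Lett. B 404 (1997).

\bibitem[AHISS]{AHISS} O. Aharony, A. Hanany, K. Intriligator, N. Seiberg, and M. Strassler, Aspects of $N=2$ supersymmetric gauge theories in three dimensions, Nucl. Phys. B 499 (1997).

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, Conformal blocks and generalized theta functions, Comm. Math. Phys. 164 (1994).

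\bibitem[CL]{CL} J. Carrell and D. Lieberman, Holomorphic vector fields and Kaehler manifolds, Invent. Math. 21 (1973).

\bibitem[CDG]{CDG} K. Costello, T. Dimofte, and D. Gaiotto, Boundary chiral algebras and holomorphic twists, Comm. Math. Phys. 399 (2023), arXiv:2005.00083.

\bibitem[DGP]{DGP} T. Dimofte, D. Gaiotto, and N. Paquette, Dual boundary conditions in 3d SCFT's, J. High Energy Phys. (2018), arXiv:1712.07654.

\bibitem[D]{D} V. Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.

\bibitem[FKM]{FKM} E. Feigin, A. Khoroshkin, and I. Makedonskyi, Peter--Weyl, Howe and Schur--Weyl theorems for current groups, preprint (2019).

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski, and C. Teleman, The strong Macdonald conjecture and Hodge theory on the loop Grassmannian, Ann. of Math. 168 (2008).

\bibitem[F]{F} W. Fulton, Intersection Theory, second edition, Springer, 1998, Chapter 14.

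\bibitem[GK]{GK} M. Grinberg and D. Kazhdan, Versal deformations of formal arcs, Geom. Funct. Anal. 10 (2000).

\bibitem[G]{G} R. Gustafson, Some $q$-beta integrals on $SU(n)$ and $Sp(n)$ that generalize the Askey--Wilson and Nasrallah--Rahman integrals, SIAM J. Math. Anal. 25 (1994).

\bibitem[K]{K} V. Kac, Vertex Algebras for Beginners, second edition, American Mathematical Society, 1998.

\bibitem[L]{L} A. Linshaw, Chiral equivariant cohomology of a point: a first look, Comm. Math. Phys. 306 (2011).

\bibitem[LSS]{LSS} A. Linshaw, G. Schwarz, and B. Song, Jet schemes and invariant theory, Ann. Inst. Fourier 65 (2015).

\bibitem[OS]{OS} T. Okazaki and D. Smith, Boundary confining dualities and Askey--Wilson type $q$-beta integrals, J. High Energy Phys. (2023).

\end{thebibliography}

\end{document}
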